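\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\SG}{\mathrm{SG}}

\begin{document}

\title{Testing the Maldacena conjecture analytically:\\
the $1/r^5$ law from light-cone supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supergravity predicts that the stress tensor correlator of planar
${\cal N}=(8,8)$ Yang--Mills theory in 1+1 dimensions falls like
$N_c^{3/2}/(gr^5)$. Earlier tests of this law were numerical and concerned only
its slope. We derive it from the gauge theory, assuming the continuum
light-cone superalgebra and the standard low-energy description of the Coulomb
branch. At low momentum the correlator lies between $0.61$ and $1.17$ times the
supergravity value. The powers of $r$, $g$ and $N_c$ therefore agree exactly.
The coefficient is bounded but not determined. On the Coulomb branch we obtain
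two spectral sum rules whose coefficients match supergravity exactly.
\end{abstract}

\section{Introduction}

The Maldacena conjecture \cite{Mal} is hardest to test where conformal symmetry
is absent. Its version for D1-branes \cite{IMSY} concerns ${\cal N}=(8,8)$
$U(N_c)$ super Yang--Mills theory in two dimensions, and gives a sharp
prediction for the two-point function of the stress tensor \cite{AHLP}. This
function should behave like $N_c^2/r^4$ at short distances and cross over at
$r\sim1/(g\sqrt{N_c})$ to the supergravity (SUGRA) form $N_c^{3/2}/(gr^5)$.
Beyond $r\sim\sqrt{N_c}/g$ it should become $N_c/r^4$.

The first crossover has been studied with supersymmetric discrete light-cone
quantization (SDLCQ). At resolution $K\le6$ the slope came within 10--15\% of
the prediction \cite{Tritt}. At $K\le11$ it was consistent with the prediction
over a finite range of $r$ \cite{HPST}, which is the best test of this
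correlator known to us. Neither study tested the normalization. Lattice
thermodynamics \cite{lattice} and localization on spheres \cite{sphere} support
the duality through other observables. The SUGRA exponents can be estimated by
extrapolating the moduli effective action to strong coupling, or deduced once a
scaling symmetry is assumed \cite{scaling}. The dynamical origin of that
symmetry is regarded as open \cite{BBG}.

Here we obtain the exponent without diagonalizing the Hamiltonian and without
assuming scaling. We show that the light-cone superalgebra makes the correlator
subharmonic on the Coulomb branch, and superharmonic along six-planes in it.
Its value at the origin is then trapped between averages over vacua in which
the branes are spread on spheres. In those vacua two sum rules control the
correlator, and optimizing the radii gives the $1/r^5$ law from both sides.

The sum rules are relatives of the non-renormalization theorems for moduli
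effective actions \cite{nonren,DS}. For eigenvalues in a four-plane, the first
can also be read as the one-loop exactness of the $(4,4)$ Coulomb branch metric
\cite{DS}. Coulomb branch correlators have been compared with multi-center
D3-branes in \cite{Costa}, and a different sum rule for them was recently
obtained by localization \cite{FGK}. To our knowledge the inequalities, and
their use to control the origin, are new.

\section{The Correlator from SUGRA}

We use the Lagrangian
$g^{-2}\Tr(-\frac14F^2+\frac12(DX^I)^2+\frac14[X^I,X^J]^2+\dots)$ with
$I=1,\dots,8$, and send $N_c\to\infty$ at fixed $\lambda=g^2N_c$. A Coulomb
vacuum is given by eigenvalues $\phi_a\in\mathbb R^8$ and has W masses
$\phi_{ab}=|\phi_a-\phi_b|$. The infrared fluctuations that destroy such vacua
in two dimensions are suppressed by $1/N_c$. The prediction to be tested
concerns the origin, $\phi=0$.

The operator dual to the graviton lies in the supermultiplet of the traceless
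part of $\Tr X^IX^J$. As we verify in Section 3, it is the improved stress
tensor
\begin{equation}
T^{++}=T^{++}_{\rm can}-\frac1{8g^2}\,\partial_-^2\Tr X^IX^I .\label{T}
\end{equation}
With $s$ the Euclidean momentum squared, write
\begin{equation}
\langle T^{++}T^{++}\rangle(p)=\tfrac12(p^+)^4\,\Pi(s),\qquad
\Pi(s)=\int\frac{d\sigma(\mu)}{s+\mu^2},\qquad d\sigma\ge0 .
\end{equation}
In position space, with $r^2=2x^+x^-$,
\begin{equation}
\cF(r)=\Big(\frac{x^-}{x^+}\Big)^2\langle T^{++}(x)T^{++}(0)\rangle
=\frac1{16\pi}\int d\sigma(\mu)\,\mu^4K_4(\mu r).\label{Fr}
\end{equation}
On the Coulomb branch we leave the massless pole of the eigenvalues out of
$\Pi$, and expand
\begin{equation}
\Pi=m_1-s\,m_2+\dots,\qquad m_j=\int\frac{d\sigma}{\mu^{2j}} .
\end{equation}

The graviton response is that of a minimal scalar \cite{AHLP,KST}. Measuring
the transverse position $y$ in units of W mass, one solves
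\begin{equation}
\nabla^2\Phi=sf\,\Phi,\qquad f=\frac{4g^2}{\pi}\sum_a|y-\phi_a|^{-6},
\qquad\Phi(\infty)=1 .
\end{equation}
Up to contact terms, the on-shell action gives
\begin{equation}
\Pi_\SG=\frac1{4\pi^3g^4s}\int d^8y\,f\,(1-\Phi).
\end{equation}
The prefactor $1/(4\pi^3g^4)$ is $(2\pi\alpha')^6/\kappa_{10}^2$ with
$g_s=2\pi\alpha'g^2$. At the origin $\Phi=(1+\zeta)e^{-\zeta}$, where
$\zeta=\sqrt{\lambda s/\pi}/y^2$. Hence
\begin{equation}
\Pi_\SG=\frac{N_c^2}{6\sqrt{\pi\lambda s}},\qquad
\cF_\SG=\frac{35}{32\pi^{3/2}}\,\frac{N_c^{3/2}}{g\,r^5}.\label{SG}
\end{equation}

On the Coulomb branch, $1-\Phi=sv+O(s^2)$ with
$v=\frac{g^2}{2\pi}\sum_a|y-\phi_a|^{-4}$. Iterating once more gives
$m_j^\SG=(4\pi^3g^4)^{-1}\int d^8y\,fv^j$ for $j=1,2$. For $j=1$ we use
$\int d^8y\,|y|^{-6}|y-\phi|^{-4}=\pi^4/(4\phi^2)$. For $j=2$, Feynman parameters
show that the integral, symmetrized over its three centers, is $\pi/6$ times
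the star-triangle integral
\begin{equation}
\int\frac{d^6y}{|y-\phi_a|^4|y-\phi_b|^4|y-\phi_c|^4}
=\frac{\pi^3}{\phi_{ab}^2\phi_{bc}^2\phi_{ca}^2}.\label{star}
\end{equation}
With all sums running over distinct indices,
\begin{equation}
m_1^\SG=\frac1{8\pi}\sum_{a,b}\frac1{\phi_{ab}^2},\qquad
m_2^\SG=\frac{g^2}{24\pi^2}\sum_{a,b,c}
\frac1{\phi_{ab}^2\phi_{bc}^2\phi_{ca}^2}.\label{mSG}
\end{equation}
These formulas serve only for comparison. The derivation below does not use
SUGRA.

\section{The Correlator from Light-Cone Supersymmetry}

Fix $P^+$ and let $H=2P^+P^-$ be the mass squared. The dynamical supercharges
are cubic and contain the scalars only through commutators; see Eq.~(3) of
\cite{HPST}. Shifting the scalars by commuting matrices therefore adds only a
linear term:
\begin{equation}
Q_\alpha(\phi)=Q_\alpha(0)+\sum_a\phi_a^I\gamma^I_{\alpha\dot\beta}S_{a\dot\beta},
\qquad\{Q_\alpha,Q_\beta\}=2\delta_{\alpha\beta}H(\phi).\label{alg}
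\end{equation}
The new term is the free ten-dimensional supercharge of partons with transverse
momenta $\phi_a-\phi_b$. In particular
$\{S_{a\dot\alpha},S_{b\dot\beta}\}=2\delta_{\dot\alpha\dot\beta}W_{ab}$, with
$W_{ab}$ symmetric.

We make three assumptions. The first is the premise on which SDLCQ is
extrapolated to infinite $K$. The others are the usual inputs of Coulomb branch
non-renormalization theorems.
\begin{itemize}
\item[(A)] Equation (\ref{alg}), with zero modes omitted, describes the
continuum planar theory on states neutral under the Cartan subgroup. Its
operators can be manipulated like matrices. Endpoint divergences of separate
terms are regulated by a cutoff on $H$.
\item[(B)] Perturbation theory applies when all W masses are scaled to
infinity, and an eigenvalue taken to infinity decouples.
\item[(C)] For distinct eigenvalues, the massless single-trace states are the
abelian multiplets, whose moduli space is flat \cite{Seiberg}. All other
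contributions are smooth in $\phi$ and regular at $s=0$. If the eigenvalues fill
out a bounded density in six or eight dimensions, there are W bosons of
arbitrarily small mass $\epsilon$. Their effective coupling is $O(\epsilon^4)$,
and to the orders in $s$ used here we take their singular contributions to be
the one-loop ones.
\end{itemize}
The one-loop terms obey our identities by themselves. Where they are singular,
they are subtracted before expanding in $s$. Nothing is assumed about the size
of any gap or about the spectrum at the origin.

\paragraph{The multiplet.}
The kinematical supercharges are independent of $\phi$ and anticommute with
$Q_\alpha$. The Hilbert space is thus the product of a reduced space, on which
$Q_\alpha$ acts, and a 16-dimensional spectator with bosonic states
$|J\rangle$. For a complex null vector $n$, the operator
$\Tr(n\cdot X)^2/(2g^2)$ creates $n_I\cO^I\otimes n_J|J\rangle$, where
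\begin{equation}
\cO^I=\frac1g\sum_a\phi_a^I\,|1_a\rangle+\cO_2^I .\label{O}
\end{equation}
Here $|1_a\rangle$ is a bare one-parton state and $\cO^I_2$ is a two-parton
state. Neither depends on $\phi$.

For two partons with momentum fractions $x=\cos^2\theta$ and $1-x$, the
factorization rotates their two sets of Clifford generators by $\theta$. This
fixes the ${\bf 35}_v$ and rotates the two $SO(8)$ singlets by $4\theta$.
Relative to $\cO_2^I$, whose wave function is $[x(1-x)]^{-1/2}$, the singlet
$\sum_I\cO^I\otimes|I\rangle$ therefore has bosonic and fermionic wave functions
\[
\frac1{\sqrt{x(1-x)}}-8\sqrt{x(1-x)}\qquad\hbox{and}\qquad4(2x-1).
\]
Comparison with the parton form of $T^{++}_{\rm can}$, Eq.~(24) of \cite{HPST},
shows that (\ref{T}) creates $\frac14(P^+)^2\sum_I\cO^I\otimes|I\rangle$.

The half-BPS condition for all $n$ is equivalent to
$Q_\alpha\cO^I=\gamma^I_{\alpha\dot\beta}\Lambda_{\dot\beta}$. We call any set of
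states with this property a vector multiplet. The algebra then gives
$Q_\alpha\Lambda_{\dot\beta}=\gamma^I_{\alpha\dot\beta}H\cO^I$, so at each
positive mass these states span an irreducible Clifford module. By Schur's
lemma, matrix elements of a function of $H$ between the massive parts of two
vector multiplets are proportional to $\delta^{IJ}$.

By (C), the massless part of $\cO^I$ is $g^{-1}\sum_b\phi_b^I|b\rangle$, where
the exact massless states $|b\rangle$ are orthonormal and have no Berry
connection. With $H_s=s+H$ we obtain
\begin{equation}
\langle\cO^I|H_s^{-1}|\cO^J\rangle
=\frac1{g^2s}\sum_a\phi_a^I\phi_a^J+\delta^{IJ}\,\Pi(s).\label{pole}
\end{equation}
At the origin the same formula holds by $SO(8)$ symmetry, with any massless
weight included in $\Pi$.

\paragraph{Two inequalities.}
Move the eigenvalues by $\phi_a\to\phi_a+t_ay$, with $t_a$ real and
$y\in\mathbb R^8$. Derivatives will be taken with respect to $y$. Put
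$w=y^7+iy^8$, and collect $y^1,\dots,y^6$ in the antisymmetric matrix
$Y^{AB}=\Sigma_m^{AB}y^m$ with
\[
Y^{13}=\overline{Y^{42}}=y^1+iy^2,\quad
Y^{14}=\overline{Y^{23}}=y^3+iy^4,\quad
Y^{12}=\overline{Y^{34}}=y^5+iy^6 .
\]
Let $\partial^{AB}=\Sigma^{AB}_m\partial_m$,
$\cO^Z=(\cO^7+i\cO^8)/\sqrt2$ and $z_a=(\phi_a^7+i\phi_a^8)/\sqrt2$.
Four complex supercharges annihilate $\cO^Z$. They have the form
\begin{equation}
Q^A(y)=Q^A+w\,\bar S^A+Y^{AB}S_B,
\end{equation}
where a bar denotes the adjoint, $\{Q^A,Q^B\}=0$,
$\{Q^A,\bar Q_B\}=\delta^A_BH$ and $\{S_A,\bar S^B\}=\delta_A^BW$, with
$W=\sum t_at_bW_{ab}$. The terms of the algebra linear in $y$ are
\begin{equation}
\{Q^A,\bar S^B\}=\tfrac12\partial^{AB}H,\qquad
\{Q^A,S_B\}=\delta^A_B\,\partial_{\bar w}H .\label{lin}
\end{equation}

Define
\[
\psi=H_s^{-1}\cO^Z,\qquad G=\langle\cO^Z|\psi\rangle,\qquad\eta=\partial_w\psi .
\]
For every $y$ we have $Q^A\psi=0$. Since $\cO^Z$ depends only on $w$, we also
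have $H_s\partial\psi=-(\partial H)\psi$ for $\partial=\partial_m$ and
$\partial=\partial_{\bar w}$. These two facts express everything through $\eta$:
\begin{equation}
\begin{aligned}
\bar S^A\psi&=-Q^A\eta,&
\partial^{AB}\psi&=2H_s^{-1}Q^AQ^B\eta,\\
S_4\psi&=-H_s^{-1}Q^1Q^2Q^3\eta,\qquad&
\partial_{\bar w}\psi&=H_s^{-2}Q^4Q^1Q^2Q^3\eta .
\end{aligned}\label{chain}
\end{equation}
The first relation is the $w$ derivative of $Q^A\psi=0$. The second follows by
applying another $Q$ and using (\ref{lin}). The third follows from
$0=\partial^{12}(Q^3\psi)=Q^3\partial^{12}\psi+2S_4\psi$, and it holds for all
even permutations of $1234$. Applying $Q^4$ to it gives the fourth.

The operators $\nu_A=\bar Q_AQ^A/H_s$ commute with each other and with $H$. Each
takes the values $0$ and $H/H_s$, so $0\le\nu_A\le1$. Let $e_k$ be their
elementary symmetric polynomials, and write $[B]=\langle\eta|H_sB|\eta\rangle$.
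Taking norms in (\ref{chain}) gives
\begin{gather*}
\sum_{m=1}^6\langle\partial_m\psi|H_s|\partial_m\psi\rangle=2[e_2],\qquad
\sum_{K=7,8}\langle\partial_K\psi|H_s|\partial_K\psi\rangle=2[1+e_4],\\
4\langle\psi|W|\psi\rangle=\sum_A\big(\|\bar S^A\psi\|^2+\|S_A\psi\|^2\big)
=[e_1+e_3].
\end{gather*}
Because $\cO^Z$ is linear in $y$ and $H$ is quadratic,
\begin{equation}
\partial_K^2G=2\langle\partial_K\psi|H_s|\partial_K\psi\rangle
-2\langle\psi|W|\psi\rangle .\label{hess}
\end{equation}
We sum this over all eight directions, or over the first six, and find that
both sums factorize:
\begin{align}
\nabla_8^2G&=4[1-e_1+e_2-e_3+e_4]=4\Big[\prod_A(1-\nu_A)\Big]\ \ge0,
\label{sub}\\
\nabla_6^2G&=[4e_2-3e_1-3e_3]
=-\sum_{A<B}\big[(\nu_A+\nu_B)(1-\nu_C)(1-\nu_D)\big]\ \le0 .\label{super}
\end{align}
Here $C,D$ are the indices complementary to $A,B$. These inequalities use only
(A). They hold for every $s>0$ and at every point of moduli space.

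\paragraph{Small momentum.}
Now take a vacuum of the kind described in (C). Let $\eta_k$ be the massive
part of $\eta$ on which exactly $k$ of the $\nu_A$ are nonzero. We claim that
\begin{equation}
\eta_0,\eta_1=O(s),\qquad\eta_2,\eta_3=O(1),\qquad\eta_4=O(1/s).\label{orders}
\end{equation}
The pole of $\psi$ is $(gs)^{-1}\sum_bz_b|b\rangle$. The operators $\bar Q_A$ are
independent of $w$ and annihilate $|b\rangle$, so they annihilate
$\partial_w|b\rangle$. Hence only $\eta_4$ can have a pole.

For the remaining claim, the Clifford module gives
$\bar Q_A\bar Q_B\bar Q_C\cO^Z\propto\epsilon_{ABCD}HQ^D\cO^{\bar Z}$. Therefore
\[
\bar Q_A\bar Q_B\bar Q_C\,\psi\ \propto\ \epsilon_{ABCD}
\big(Q^D\cO^{\bar Z}-s\,Q^DH_s^{-1}\cO^{\bar Z}\big).
\]
Differentiating $\bar Q_A\cO^{\bar Z}=0$ along $y^m$ shows that
$\bar S^D\cO^{\bar Z}=0$, so the first term is independent of $w$. The second
term is $O(s)$, because $Q^D$ removes the pole. Thus
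$\bar Q_A\bar Q_B\bar Q_C\eta=O(s)$, which proves (\ref{orders}).

On $\eta_k$ the product in (\ref{sub}) equals $(s/H_s)^k$. Massive states
therefore contribute only $O(s^2)$ to (\ref{sub}). To find the massless
contribution, differentiate $Q_\alpha|b\rangle=0$. This shows that the states
$\partial_K|b\rangle$ form a massive vector multiplet. We may thus define, with
no sum on $K$,
\[
\Gamma_b(s)=g^{-1}\langle\partial_Kb|H_s^{-1}|\cO^K\rangle
=\Gamma_b^{(1)}-s\,\Gamma_b^{(2)}+\dots
\]
This quantity is linear in $t$, independent of $K$, and real by CPT.
Differentiating $\langle b|\psi\rangle=z_b/(gs)$ gives
$\langle b|\eta\rangle=(t_b-g^2s\Gamma_b)/(\sqrt2\,gs)$. Hence
\[
\nabla_8^2G=\frac2{g^2s}\sum_b(t_b-g^2s\,\Gamma_b)^2+O(s^2).
\]
Removing the pole term of (\ref{pole}) and comparing powers of $s$, we obtain
\begin{equation}
\nabla_8^2m_1=-4\sum_bt_b\Gamma_b^{(1)},\qquad
\nabla_8^2m_2=-4\sum_bt_b\Gamma_b^{(2)}-2g^2\sum_b\big(\Gamma_b^{(1)}\big)^2 .
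\label{lap}
\end{equation}

The same coefficients determine the first derivatives:
\begin{equation}
\partial_Km_j=-j\sum_b\phi_b^K\,\Gamma_b^{(j)},\qquad j=1,2 .\label{first}
\end{equation}
To see this, let $\xi$ be $H^{-1}$ applied to the massive part of $\cO^1$. Then
$m_1=\langle\cO^1|\xi\rangle$ and $m_2=\langle\xi|\xi\rangle$. The Clifford
module provides a fixed bilinear $B$ in the $\bar Q_A$ with
$B\cO^1=H\cO^{\bar Z}$ and $B^\dagger\cO^{\bar Z}=H\cO^1$. Differentiate
$B\xi=\cO^{\bar Z}-g^{-1}\sum_b\bar z_b|b\rangle$ with respect to $w$, and take
the inner product with the massive part of $H^{-j}\cO^{\bar Z}$. The result is
\[
\langle\xi|H^{2-j}|\partial_w\xi\rangle
=-\frac1{\sqrt2}\sum_b\bar z_b\,\Gamma_b^{(j)} .
\]
Also $\langle b|\partial_w\xi\rangle=-\langle\partial_{\bar w}b|\xi\rangle=0$ by
Schur's lemma. Together with the same relations for $w\leftrightarrow\bar w$,
this gives (\ref{first}) for $K=7,8$. The choice of that plane was arbitrary.

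\paragraph{The first sum rule.}
We need one more identity. Take two directions $t$ and $t'$, and mark objects
belonging to $t'$ with a prime. The part of $\partial_m\partial'_nG$
antisymmetric in $m,n$ is the traceless part of the matrix
$\sum_B\overline{\partial^{BC}}\partial'^{BA}G$. Put
\[
\langle\!\langle B\rangle\!\rangle=\langle\eta|\bar Q_4Q^3B|\eta'\rangle
-\langle\eta'|\bar Q_4Q^3B|\eta\rangle .
\]
By (\ref{chain}) and the bilinear form of (\ref{hess}), the entry with
$(C,A)=(4,3)$ is $4\langle\!\langle\nu_1+\nu_2\rangle\!\rangle$. Inserting
(\ref{chain}) in $\langle\psi|\{S_4,\bar S'^3\}|\psi\rangle=0$ gives
$\langle\!\langle1+\nu_1\nu_2\rangle\!\rangle=0$. The entry is therefore
$-4\langle\!\langle(1-\nu_1)(1-\nu_2)\rangle\!\rangle$.

The operator $\bar Q_4Q^3$ acts only on massive states for which exactly one of
$\nu_3,\nu_4$ is nonzero. For $k=1$ these components are $O(s)$ by
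(\ref{orders}). For $k=2,3$ they are finite and come with a factor $s/H_s$. The
entry thus vanishes at $s=0$, in every $SU(4)$ basis. Since $\Pi$ does not depend
on the choice of the $w$ plane,
\begin{equation}
\partial_{aI}\partial_{bJ}\,m_1=\partial_{aJ}\partial_{bI}\,m_1,\qquad
\partial_{aI}=\partial/\partial\phi_a^I .\label{john}
\end{equation}

Let $E=\phi_a^I\partial_{aI}$, with repeated indices summed. Adding (\ref{lap})
over the eight directions $t_a=\phi_a^I$ and using (\ref{first}) gives
$\phi_a^I\phi_b^I\,\partial_{aJ}\partial_{bJ}m_1=4Em_1$. Rotational invariance and
(\ref{john}) then imply
\begin{align*}
0&=\phi_a^I\partial_{aJ}\big(\phi_b^I\partial_{bJ}-\phi_b^J\partial_{bI}\big)m_1\\
&=\big(4E+E-E(E-1)-8E\big)m_1=-E(E+2)\,m_1 .
\end{align*}
Hence $m_1(\tau\phi)=\alpha+\beta/\tau^2$. By (B), the constants are fixed at
$\tau\to\infty$ by the one-loop diagram,
\begin{equation}
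\Pi_{\rm 1\,loop}=\frac1{8\pi}\sum_{a,b}\int_0^1
\frac{dx}{\phi_{ab}^2+x(1-x)s}.\label{oneloop}
\end{equation}
We conclude that at every coupling
\begin{equation}
m_1=\frac1{8\pi}\sum_{a,b}\frac1{\phi_{ab}^2}.\label{m1}
\end{equation}

\paragraph{The second sum rule.}
Let all eigenvalues lie in the plane $\phi^7=\phi^8=0$, and move only one of
them, so that $t_b=\delta_{ab}$. Differentiating (\ref{first}) gives
$\partial_7^2m_j=\partial_8^2m_j=-j\,\Gamma_a^{(j)}$. Subtracting these terms
from (\ref{lap}) eliminates the unknown $\Gamma^{(2)}$:
\begin{equation}
\nabla_6^2m_1=-2\Gamma_a^{(1)},\qquad
\nabla_6^2m_2=-2g^2\big(\Gamma_a^{(1)}\big)^2 .\label{poisson}
\end{equation}
We have dropped the terms $(\Gamma_b^{(1)})^2$ with $b\neq a$, which are
subleading at large $N_c$. The first equation and (\ref{m1}) give
$\Gamma_a^{(1)}=\frac1{2\pi}\sum_b\phi_{ab}^{-4}$.

In six dimensions
\[
\nabla_a^2\,\frac1{\phi_{ab}^2\phi_{ac}^2}
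=-\frac{4\,\phi_{bc}^2}{\phi_{ab}^4\phi_{ac}^4},
\]
so the second equation in (\ref{poisson}) is solved by
\begin{equation}
m_2=\frac1{48\pi}\sum_{a,b}\frac1{\phi_{ab}^4}
+\frac{g^2}{24\pi^2}\sum_{a,b,c}\frac1{\phi_{ab}^2\phi_{bc}^2\phi_{ca}^2}.
\label{m2}
\end{equation}
The first term comes from (\ref{oneloop}). By (C), it accounts for the source
at coincident eigenvalues. The difference between the true $m_2$ and
(\ref{m2}) is therefore harmonic in each $\phi_a$ on all of $\mathbb R^6$. It is
bounded by decoupling, so it is constant by Liouville's theorem. It vanishes at
weak coupling, so (\ref{m2}) is exact.

\section{Results}

The sum rules already test the conjecture. Equation (\ref{m1}) equals the SUGRA
moment in (\ref{mSG}) for every distribution of branes. The second term of
(\ref{m2}) equals $m_2^\SG$, including its coefficient. For a distribution of
size $U$ the first term of (\ref{m2}) is smaller by $U^2/\lambda$, and is
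negligible where SUGRA applies.

The two-loop term also gives a covariant check of (A). The Feynman diagrams of
\cite{FGK}, written for general eigenvalues in our normalization, add
$-2g^2s$ times the kite integral to $\Pi$ for each triple $a,b,c$. Evaluate this
integrand in two dimensions at zero momentum. Summing over the three choices of
central propagator cancels the denominator of the Schwinger representation and
leaves $(16\pi^2\phi_{ab}^2\phi_{bc}^2\phi_{ca}^2)^{-1}$. This reproduces the
coefficient in (\ref{m2}).

We now return to the origin, where $G=\Pi$. By (\ref{sub}), $G$ is subharmonic
in each $\phi_a\in\mathbb R^8$. It can only increase on average if we move the
eigenvalues, one at a time, to independent uniform positions in a thin
spherical shell of radius $U$. In the final vacuum we use (\ref{pole}),
$\Pi\le m_1$ and (\ref{m1}), and then let the thickness go to zero. On $S^7$ the
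means of $|z_a|^2$ and $\phi_{ab}^{-2}$ are $U^2/8$ and $3/(5U^2)$. Thus
\begin{equation}
\Pi(s)\le N_c^2\Big(\frac{U^2}{8\lambda s}+\frac3{40\pi U^2}\Big)
\qquad\hbox{for every }U.\label{up}
\end{equation}

For a lower bound we use a shell in the plane $\phi^7=\phi^8=0$. There $G=\Pi$,
and by (\ref{super}) it can only decrease on average. In the final vacuum the
Cauchy--Schwarz inequality gives $\Pi\ge m_1^2/(m_1+s\,m_2)$. On $S^5$ the mean of
$\phi_{ab}^{-2}$ is $2/(3U^2)$, and the mean of $|y-\phi_a|^{-4}$ is
$\max(|y|,U)^{-4}$. By (\ref{star}), the mean of
$(\phi_{ab}\phi_{bc}\phi_{ca})^{-2}$ is then
$\int_0^\infty\rho^5\max(\rho,U)^{-12}d\rho=1/(3U^6)$. The sum rules give
\[
m_1=\frac{N_c^2}{12\pi U^2},\qquad
m_2=\frac{N_c^2}{48\pi U^4}+\frac{\lambda N_c^2}{72\pi^2U^6},
\]
and therefore
\begin{equation}
\Pi(s)\ge\frac{N_c^2}{12\pi U^2+3\pi s+2\lambda s/U^2}
\qquad\hbox{for every }U.\label{low}
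\end{equation}

The best choices are $U^4=3\lambda s/(5\pi)$ in (\ref{up}) and
$U^4=\lambda s/(6\pi)$ in (\ref{low}). Both have the form of the holographic
relation between radius and energy \cite{PP}, which here comes out of the
optimization. Dividing by (\ref{SG}), we obtain our main result. For every
$s>0$,
\begin{equation}
\boxed{\ \frac{\sqrt{3/8}}{1+\sqrt{3\pi s/(32\lambda)}}\ \le\
\frac{\Pi(s)}{\Pi_\SG(s)}\ \le\ \sqrt{\frac{27}{20}}\ }\label{main}
\end{equation}
For $s\ll\lambda$ the two sides are $c_-=0.612\ldots$ and $c_+=1.161\ldots$

It remains to pass to position space. Write $\Pi_\SG=A/\sqrt s$, which
corresponds to $d\sigma_\SG=(2A/\pi)\,d\mu$. The kernel in (\ref{Fr}) is a positive
superposition of Gaussians,
\[
\mu^4K_4(\mu r)=\frac8{r^4}\int_0^\infty du\,u^3e^{-u-\mu^2r^2/4u}.
\]
From $e^{-x}\le e^{-1/2}/(x+\frac12)$ and (\ref{main}) we get
\[
\int d\sigma\,e^{-\mu^2/\Lambda^2}\le e^{-1/2}\Lambda^2\,\Pi(\Lambda^2/2)
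\le c_+\sqrt{2/e}\,A\Lambda .
\]
The SUGRA value of this integral is $A\Lambda/\sqrt\pi$. Hence
$\cF\le c_+\sqrt{2\pi/e}\,\cF_\SG<1.8\,\cF_\SG$ at all $r$.

For the other direction, let $\sigma(\mu)$ be the spectral weight at masses up to
$\mu$. Splitting the spectral integral there gives
$\sigma(\mu)\ge s\Pi(s)-2s\Pi(\mu^2)$. With $\sqrt s=c_-\mu/(4c_+)$ we find
\[
\liminf_{\mu\to0}\frac{\sigma(\mu)}{\sigma_\SG(\mu)}
\ge\frac{\pi c_-^2}{16\,c_+}>\frac1{16}.
\]
The kernel decreases with $\mu$, so integration by parts carries this bound over
to $\cF$ at large $r$. Thus, for all sufficiently large $\sqrt\lambda\,r$,
\begin{equation}
\frac1{16}<\frac{\cF(r)}{\cF_\SG(r)}<1.8,\qquad\hbox{and so}\qquad
\lim_{r\to\infty}\frac{\log\big(r^4\cF(r)\big)}{\log r}=-1 .
\end{equation}
The slope that was approached numerically in \cite{Tritt,HPST} is exactly $-1$
for the operator (\ref{T}). It also follows that the planar theory has no gap,
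and that massless states carry no weight of order $N_c^2$ in this correlator.

\section{Conclusions and Outlook}

Under assumptions (A)--(C), the stress tensor correlator of planar
${\cal N}=(8,8)$ Yang--Mills theory obeys the $N_c^{3/2}/(gr^5)$ law. Its
normalization at low momentum is within $-39\%$ and $+17\%$ of SUGRA. On the
Coulomb branch its first two inverse moments reproduce the SUGRA values
exactly at strong coupling. The argument has the standing of other light-cone
and moduli space derivations; it is not a mathematical construction of the
theory.

Three things remain open. First, we have bounded the coefficient at the origin
but have not shown that it equals the SUGRA value. Second, the SDLCQ
calculations used the canonical stress tensor. It differs from (\ref{T}) by a
derivative of $\Tr X^IX^I$, which the correspondence maps to a massive string
mode, and we have not bounded that term. Third, we took $N_c\to\infty$ first, so
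the crossover to $N_c/r^4$ lies outside our analysis.

The operator (\ref{T}) is as easy to implement in SDLCQ as the canonical one.
Equation (\ref{main}) would then provide an absolute check on the extrapolation
in $K$. Since (\ref{sub}) and (\ref{super}) follow from the superalgebra alone,
it is also natural to try the same method for the D2-brane theory.

\end{document}
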